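\documentclass[reqno]{amsart}
\usepackage{fullpage,amsthm,amssymb,mathrsfs}
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\bo}{\mathcal{O}}
\newcommand{\pu}{\mathcal{U}}
\newcommand{\pv}{\mathcal{V}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\xc}{x_{\mathrm{crit}}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\lowt}[1]{\begin{bmatrix}1&0\\#1&1\end{bmatrix}}
\newcommand{\upt}[1]{\begin{bmatrix}1&#1\\0&1\end{bmatrix}}
\title{The Sine-Gordon Equation near a Separatrix:
A Short Proof of Universality by Hankel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

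\begin{abstract}
Buckingham and Miller proved that semiclassical fluxon condensates of the
sine-Gordon equation form a universal pattern, governed by rational
Painlev\'e-II functions, near a point where the initial data cross the pendulum
separatrix. We give a short proof of their main approximation theorem. It uses
one Airy parametrix and one finite Hankel determinant. It yields a single
formula in three consecutive Yablonskii-Vorob'ev polynomials, valid both along
the kinks and through their collisions, and it improves the uniform error from
$\bo(\epsilon^{1/6})$ to $\bo(\epsilon^{1/3})$.
\end{abstract}
\maketitle

\section{Introduction}
Consider the sine-Gordon equation with pure-impulse initial data,
\begin{equation}
\epsilon^2u_{tt}-\epsilon^2u_{xx}+\sin(u)=0,\qquad u(x,0)=0,\qquad
\epsilon u_t(x,0)=G(x),
\label{eq:sG}
\end{equation}
in the limit $\epsilon\downarrow0$. At first each point $x$ behaves like an
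uncoupled pendulum, which rotates if $|G(x)|>2$ and librates if $|G(x)|<2$.
Buckingham and Miller attach to $G$ a sequence of exact multi-soliton solutions,
the \emph{fluxon condensate}. In \cite{BM13} they describe it for small time
away from the points where $|G|=2$. In \cite{BM12} they treat a window of width
$\epsilon^{2/3}$ and duration $\epsilon\log(\epsilon^{-1})$ about such a point,
and find a universal grid of kinks located by rational solutions of the
Painlev\'e-II system.

The proof in \cite{BM12}, the only one known to us, conformally reduces an
exponent to a cubic and then solves a Painlev\'e-II Riemann-Hilbert problem by
iterated Schlesinger transformations. That problem has no solution at the poles
of the Painlev\'e functions. The window is therefore tiled by interlocking
regions, each with its own parametrix and a second parametrix for the error of
the first.

The following three observations make these steps unnecessary.
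\begin{itemize}
\item For $0\le t\le C\epsilon\log(\epsilon^{-1})$, the Airy parametrix that is
appropriate at $t=0$ can be kept. Only one entry of its mismatch with the outer
model grows, and it grows like a power of $\epsilon^{-1}$.
\item Any finite number of terms of this entry can be removed at once by a
Laurent polynomial matrix that is unitary on a circle. This matrix always
exists, and it is bounded however large the entry is. No cases need to be
distinguished.
\item The result is $u\approx\pi-4\arg\det(\I+i\bGam)$ for a real Hankel matrix
$\bGam$, whose dominant principal minors are Yablonskii-Vorob'ev polynomials.
\end{itemize}

Most of the ingredients have a history. The framework is the steepest descent
method of Deift and Zhou \cite{DZ93} with a $g$-function \cite{DVZ97}. The
removal of poles by interpolation comes from the theory of semiclassical soliton
ensembles \cite{KMM03,Miller02,BM13}. Airy parametrices covering a whole band
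appear in the work of Wong and Zhang \cite{WZ07}. The way time enters our outer
model is adapted from \cite{BM12}, where Airy functions also solve the base case
of the Painlev\'e-II problem. Rational corrections for a triangular mismatch
were used by Bertola and Lee \cite{BL09}, in \cite{CG10,BT10}, and, for a double
pole, in \cite{BM12}. Expressing sine-Gordon solutions by determinants of Hankel
operators is classical \cite{Poppe83}. The Hankel formula for the
Yablonskii-Vorob'ev polynomials is due to Kajiwara and Ohta \cite{KO96}, and
Iwasaki, Kajiwara and Nakamura \cite{IKN02} found that the Airy function
generates its entries. Our contribution is to let a single rational correction
of high degree carry the entire evolution. No estimate or lemma of \cite{BM12}
is used in the proofs.

\subsection{Notation and terminology.}
We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices. Powers and
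logarithms are principal unless we say otherwise. The positive constants $c,C$
and those implied by $\bo$ depend only on $G$ and on the numbers $m,K$ in the
theorems. We often use the inequality
\begin{equation}
\bigl|\,\overline{X}/X-\overline{Y}/Y\,\bigr|\le 2|X-Y|/|Y|,\qquad
X,Y\in\mathbb{C}\setminus\{0\}.
\label{eq:arg}
\end{equation}

\subsection{Assumptions and definition of fluxon condensates.}
The hypotheses are those of \cite{BM12}.
\begin{ass}
The function $G\in L^1(\mathbb{R})\cap C^1(\mathbb{R})$ is even and negative,
and $V:=-G(0)>2$. For $x>0$ it is real-analytic with $G'>0$. The function
$\mathscr{G}(p):=\sqrt{p(V^2-p)}\big/\bigl(2G'(G^{-1}(-\sqrt p))\bigr)$,
$0<p<V^2$, continues analytically to $p=0$ and $p=V^2$, with positive values
there.
\end{ass}
\begin{ass}
The parameter $\epsilon$ equals $\epsilon_N:=\|G\|_1/(4\pi N)$ for a positive
integer $N$.
\end{ass}
Let
\begin{equation}
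\Psi(v):=\frac12\int_0^{G^{-1}(-v)}\sqrt{G(x')^2-v^2}\,dx',\qquad 0<v<V.
\end{equation}
Then $\Psi(0)=\pi N\epsilon$, $\Psi(V)=0$, and $\Psi'<0$ on $(0,V)$. The
condition on $\mathscr{G}$ is needed only for the following fact
\cite[Proposition~1.2]{BM13}: \emph{$\Psi$ is analytic in a neighborhood of
$[0,V]$, and $\Psi'<0$ at both endpoints.} Define $v_k$ and $\Pi$ by
\begin{equation}
\Psi(v_k)=\pi\epsilon\left(k+\tfrac12\right),\quad 0\le k<N,\qquad
\Pi(v):=\prod_{k=0}^{N-1}\frac{v+v_k}{v-v_k}.
\end{equation}
In place of the spectral parameter $w$ of \cite{BM12} we use $\beta$, and we set
\begin{equation}
\beta=\frac{(-w)^{1/2}-1}{(-w)^{1/2}+1},\qquad
v=2\,\frac{1+\beta^2}{1-\beta^2},\qquad \tilde v=\frac{4\beta}{1-\beta^2}.
\end{equation}
Thus $v^2-4=\tilde v^2$, and the functions $E,D$ of \cite{BM12} are $iv/4$ and
$i\tilde v/4$. The unit disk doubly covers the half-plane $\Re v>0$, with
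$\beta=0$ over $v=2$. The map $\beta\mapsto1/\beta$ changes the signs of $v$ and
$\tilde v$.

\begin{rhp}[Basic problem of inverse scattering]
Find a rational $2\times2$ matrix function $\mathbf{H}(\beta)$ with the
following properties.
\begin{itemize}
\item[]\textbf{Symmetry:}
$\mathbf{H}(1/\beta)=\sigma_2\mathbf{H}(\beta)\sigma_2$.
\item[]\textbf{Singularities:} In $|\beta|\le1$, poles occur only where $v=v_k$
for some $k$. Near each such point
\[
\bPhi\lowt{(-1)^k\Pi}\ \text{is analytic, where}\quad
\bPhi:=\mathbf{H}\,e^{(vx+\tilde vt)\sigma_3/(4\epsilon)}.
\]
\item[]\textbf{Normalization:} $\mathbf{H}(1)=\I$.
\end{itemize}
\label{rhp:basic}
\end{rhp}
\begin{definition}[Fluxon condensate]
The real function $u_N(x,t)$ is defined modulo $4\pi$ by
$\cos(u_N/2)=H_{11}(-1)$ and $\sin(u_N/2)=H_{21}(-1)$.
\end{definition}
This is Riemann-Hilbert Problem~2.1 of \cite{BM13}, written so as to allow the
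double pole that occurs if some $v_k=2$. Its unique solvability is part of the
setting of \cite{BM13,BM12}. The equivalent Problem~1.1 of \cite{BM12} is
obtained by removing the poles with triangular factors and inserting a
$g$-function, and neither step affects $w=0$, that is, $\beta=-1$.

By Liouville's theorem $\det\mathbf{H}=1$. The matrix $\mathbf{H}(-1)$ commutes
with $\sigma_2$, so $\mathbf{H}(-1)^{-1}\mathbf{H}(-\beta)$ solves the problem
with $-t$ in place of $t$. Hence
\begin{equation}
u_N(x,-t)=-u_N(x,t)\pmod{4\pi}.
\label{eq:reverse}
\end{equation}

\subsection{Statement of results.}
Let $\xc>0$ solve $G(\xc)=-2$, and put $\Delta x:=x-\xc$ and
\begin{equation}
\nu:=\frac1{12G'(\xc)},\qquad
\delta:=\frac14\Bigl(\frac\epsilon\nu\Bigr)^{1/3},\qquad
z:=\frac{\Delta x}{2\nu^{1/3}\epsilon^{2/3}}=\frac{\Delta x}{32\nu\delta^2},
\qquad T:=\frac t\epsilon.
\end{equation}
Define $\tau_n(z)$ for $n\in\mathbb{Z}$ by
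\begin{equation}
\tau_0=\tau_1=1,\qquad
\tau_{n+1}\tau_{n-1}=\tau_n\tau_n''-(\tau_n')^2-\tfrac16z\tau_n^2.
\label{eq:Toda}
\end{equation}
Then $\tau_{1-n}=\tau_n$. For $n\ge0$ we have
$\tau_{n+1}(z)=(-k^2/4)^{n(n+1)/2}Q_n(kz)$, where $k=(2/3)^{1/3}$ and $Q_n$ is
the usual Yablonskii-Vorob'ev polynomial. In particular $\tau_n$ is a polynomial
with simple zeros \cite{FOU00}. So \eqref{eq:Toda} gives
\begin{equation}
\tau_{n+1}\tau_{n-1}=-(\tau_n')^2<0\quad\text{at each real zero of }\tau_n.
\label{eq:sign}
\end{equation}
For $m\in\mathbb{Z}$ let
\begin{equation}
T_m:=T-(2m-1)\log(\delta^{-1}),\qquad
\Theta_m:=\tau_m(z)+i\delta\bigl(e^{T_m}\tau_{m+1}(z)-e^{-T_m}\tau_{m-1}(z)\bigr).
\end{equation}

\begin{theorem}[Uniform asymptotics]
Fix $m\in\mathbb{Z}$ and $K>0$. Uniformly for $|z|\le K$ and
$|T_m|\le\log(\delta^{-1})+K$, we have $\Theta_m\neq0$ and
\begin{equation}
e^{iu_N(x,t)/2}=i(-1)^m\,\overline{\Theta_m}\big/\Theta_m+\bo(\epsilon^{1/3}).
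\label{eq:main}
\end{equation}
\label{thm:uniform}
\end{theorem}

Finitely many of these rectangles cover any window
$\Delta x=\bo(\epsilon^{2/3})$, $t=\bo(\epsilon\log(\epsilon^{-1}))$, and the
leading term depends on $G$ only through $\nu$. This is the universality
asserted in \cite[Theorem~1.2]{BM12}, with a smaller error.

We also recover that theorem for the particular approximating functions chosen
there. To write them down, put $s:=\delta^{2m}e^T$ and
\begin{gather*}
\pu_m:=\frac{\tau_{m+1}}{\tau_m},\qquad \pv_m:=\frac{\tau_{m-1}}{\tau_m},\qquad
H_m:=-\tfrac32\pu_m'\pv_m'-\tfrac32\pu_m^2\pv_m^2-\tfrac12z\pu_m\pv_m,\\
B_m:=2H_m\pu_m-\pu_m',\qquad
R_m:=\frac{-s\,\pu_m}{1+\delta^2s^2B_m^2},\qquad
Z_m^+(z,T):=i(-1)^m\frac{1+iR_m}{1-iR_m}.
\end{gather*}
Let $\Omega_m^+(K)$ be the set of $(z,T)$ with
\begin{equation}
|z|\le K,\qquad \delta/K\le s\le K/\delta,\qquad
|\tau_m(z)|\ge\min\{1,\sqrt s\}/K.
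\end{equation}
Let $Z_m^-(z,T):=\overline{Z_{1-m}^+(z,-T)}$, and let $\Omega_m^-(K)$ be the
image of $\Omega_{1-m}^+(K)$ under $T\mapsto-T$. By \eqref{eq:sign}, for large
$K$ the sets $\Omega_m^+(K)$ and $\Omega_{m+1}^-(K)$ together cover the
rectangle given by the first two inequalities.

The approximation $\dot C+i\dot S$ of \cite[\S7.3]{BM12} is by definition equal
to $Z_m^\pm$ on a tile $\Omega_m^\pm$. The tiles are drawn in coordinates that
differ from $z$ and $T$ by $\bo(\epsilon^{2/3})$ and $\bo(\epsilon^{1/3})$. For
bounded $z$ each tile lies in $\Omega_m^\pm(K)$ once $K$ is large.

\begin{theorem}[Main approximation theorem of \cite{BM12}]
Fix $m\in\mathbb{Z}$ and $K\ge1$. Uniformly on $\Omega_m^\pm(K)$,
\[
\cos(\tfrac12u_N)=\Re Z_m^\pm+\bo(\epsilon^{1/6}),\qquad
\sin(\tfrac12u_N)=\Im Z_m^\pm+\bo(\epsilon^{1/6}).
\]
\label{thm:BM}
\end{theorem}

The kinks and their grazing collisions \cite[Theorems~1.3 and 1.4]{BM12} can be
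read off from \eqref{eq:main} as well.

\begin{corollary}[Kinks and collisions]
Let $|z|\le K$.
\begin{itemize}
\item[(i)] If $\delta/K\le s\le K/\delta$, then
\[
e^{iu_N/2}=i(-1)^m\frac{\tau_m-is\tau_{m+1}}{\tau_m+is\tau_{m+1}}
+\bo\Bigl(\delta+\frac{\delta^2}{s(s+|\tau_m|)}
+\frac{\delta^2s^2}{1+s|\tau_{m+1}|}\Bigr).
\]
\item[(ii)] Let $z_0$ be a real zero of $\tau_m$. Put
$\alpha:=\pu_{m-1}'(z_0)$, $X:=\operatorname{sgn}(\alpha)(z-z_0)/(2\delta)$ and
$Y:=\cosh(T_m+\log|\alpha|)$. If $|T_m|\le\log(\delta^{-1})+K$, then
\[
e^{iu_N/2}=i(-1)^m\frac{X+iY}{X-iY}+\bo(\delta+|z-z_0|).
\]
\end{itemize}
\label{cor:kinks}
\end{corollary}

Replacing $(m,T)$ by $(1-m,-T)$ conjugates $\Theta_m$. By \eqref{eq:reverse} it
is therefore enough to prove Theorem~\ref{thm:uniform} for $m\ge1$. Accordingly,
in \S\S\ref{sec:g}--\ref{sec:error} we fix $m\ge1$ and assume
\begin{equation}
|z|\le K,\qquad -K\le T\le 2m\log(\delta^{-1})+K.
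\label{eq:range}
\end{equation}

\section{Choice of $g$ and of the Airy Variable}
\label{sec:g}
Put $v_*:=-G(x)\approx2$. Let $\mu=(v^2-G(x')^2)^{1/2}$ be the branch cut along
$[G(x'),-G(x')]$ with $\mu\sim v$ at infinity. Define
\begin{equation}
g:=\frac14\int_x^\infty(v-\mu)\,dx',\quad
L:=\frac12\int_0^\infty(v-\mu)\,dx',\quad
\lambda:=\frac14\int_0^x\mu\,dx',\quad
\gamma:=g+\frac{vx}4=\lambda+\frac L2.
\end{equation}
These functions of $v$ are odd and analytic off $[-V,V]$. Moreover $g$ is
analytic off $[-v_*,v_*]$ and vanishes at infinity. We have $\Re\lambda\ge0$ for
$\Re v\ge0$, with equality on the imaginary axis. None of these functions
depends on $t$. In \S\S\ref{sec:g}--\ref{sec:error}, the sign $\pm$ in a formula
involving $v$ is the sign of $\Im v$.

\begin{proposition}
There is a function $\omega(v;x)$, real-analytic near $[0,V)\times\{\xc\}$ and
with $\omega_v>0$, such that
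\begin{gather}
\omega=(v^2-v_*^2)\bigl(1+\bo(|v-2|+|\Delta x|)\bigr),\label{eq:omega}\\
\varphi:=\tfrac12\nu\,\omega^{3/2}=\lambda\mp\tfrac i2\Psi\quad
\text{for nonreal $v$ near $[0,V)$.}\label{eq:phi}
\end{gather}
\end{proposition}
\begin{proof}
Let $X(p):=G^{-1}(-\sqrt p)$, so that $X'(4)=-3\nu$. For $0<v<V$, give $\omega$
the sign of $v-v_*$ and set
\[
\nu|\omega|^{3/2}:=\frac12\biggl|\int_{X(v^2)}^x|v^2-G(x')^2|^{1/2}dx'\biggr|
=\frac12|v^2-v_*^2|^{3/2}\int_0^1\sqrt{1-p}\;
\bigl|X'\bigl(v_*^2+p(v^2-v_*^2)\bigr)\bigr|\,dp.
\]
The last expression gives analyticity, \eqref{eq:omega}, and $\omega_v>0$ at
$v_*$. Differentiating the middle expression gives $\omega_v>0$ elsewhere. For
$v<v_*$ we have
$\nu(-\omega)^{3/2}=\Psi-\frac12\int_0^x\sqrt{G^2-v^2}\,dx'$. This extends
analyticity to $v=0$, and $\omega_v>0$ there because $\Psi'(0)<0$. Splitting the
integral $\lambda$ at $X(v^2)$ proves \eqref{eq:phi} for the boundary values on
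$(v_*,V)$, and hence in general.
\end{proof}

Fix $b$ with $2<b<\min\{3,V\}$. For $h>0$ define the closed rectangles
\[
\mathcal{R}:=[0,b]+i[-h,h],\qquad \mathcal{R}':=[b,V+h]+i[-h,h],\qquad
\mathcal{S}:=[b-h,b+h]+i[-h,h].
\]
We fix $h$ so small that $2<b-h<b+h<V$ and that the following hold for all $x$
near $\xc$:
\begin{itemize}
\item $\Re\Psi'<0$ on $\mathcal{R}\cup\mathcal{R}'$, and $\Re\omega_v>0$ on
$\mathcal{R}\cup\mathcal{S}$;
\item $|\arg\omega|<\pi/4$ on the right side of $\mathcal{R}$, and
$|\arg(-\omega)|<\pi/4$ on its left side;
\item $2\Re\lambda\ge|\Im\Psi|+c$ on $\mathcal{R}'$.
\end{itemize}
The last condition can be met because $\Re\lambda$ is continuous, and on $[b,V]$
it is positive while $\Psi$ is real. By the first condition, $\Psi$ and $\omega$
are univalent on these sets, $\Im\omega$ has the sign of $\Im v$, and
\begin{equation}
q:=e^{\mp i\Psi/\epsilon}\quad\text{satisfies}\quad
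|q|\le e^{-c|\Im v|/\epsilon}.
\label{eq:q}
\end{equation}

The function $W:=2\Pi\cos(\Psi/\epsilon)$ is analytic and has no zeros on
$\mathcal{R}\cup\mathcal{S}$. Let $\log\Pi:=\sum_k\log\frac{v+v_k}{v-v_k}$,
which is odd. The branch of $\log W$ that is real on the real axis is
\begin{equation}
\log W=\log\Pi\pm i\Psi/\epsilon+\log(1+q^2),
\label{eq:logW}
\end{equation}
since the right side tends to $\log2$ as $v\to\pm i0$. Powers of $\Pi$ and $W$
are defined by these logarithms.

\begin{proposition}
On $\mathcal{R}\cup\mathcal{R}'$ we have
$\log\Pi-L/\epsilon=\bo\bigl(\epsilon/\operatorname{dist}(v,[0,V])\bigr)$. On
the top, bottom and right sides of $\mathcal{R}$ we have
\[
\ell:=(\varphi-\gamma)/\epsilon+\tfrac12\log W=\bo(\epsilon).
\]
\label{prop:Pi}
\end{proposition}
\begin{proof}
Let $F(p):=\log\frac{v+\Psi^{-1}(p)}{v-\Psi^{-1}(p)}$. Then $\pi\epsilon\log\Pi$
is the midpoint sum with step $\pi\epsilon$ for $\int_0^{\pi N\epsilon}F\,dp$.
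Its error is
$\bo(\epsilon^2\int|F''|)=\bo(\epsilon^2/\operatorname{dist}(v,[0,V]))$.
Integration by parts and Fubini's theorem give
\[
\int_0^{\pi N\epsilon}F\,dp=\int_0^V\frac{2v\Psi(p)}{v^2-p^2}\,dp
=\frac12\int_0^\infty\!\!\int_{G(x')}^{-G(x')}
\frac{\sqrt{G(x')^2-p^2}}{v-p}\,dp\,dx'=\pi L.
\]
This proves the first claim. By \eqref{eq:phi}, \eqref{eq:q} and
\eqref{eq:logW},
\[
2\ell=\log\Pi-L/\epsilon+\log(1+q^2)=\bo(\epsilon/|\Im v|),
\]
which settles the top and bottom sides. The function
$((v-b)^2-h^2)\,\ell$ is analytic in $\mathcal{S}$ and is $\bo(\epsilon)$ on
$\partial\mathcal{S}$. The maximum principle settles the right side.
\end{proof}

\section{The Model Problems and their Solution}
\subsection{Airy functions and Hankel determinants.}
\label{sec:Airy}
For $\zeta\in\mathbb{C}$ and bounded real $y$, put $\xi:=\zeta^2+\frac23y$. With
$k_1:=(3/4)^{2/3}$ and $k_0:=\sqrt\pi\,k_1^{1/4}$, let
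\[
f_1:=k_0\mathrm{Bi}(k_1\xi),\qquad f_2:=-2k_0\mathrm{Ai}(k_1\xi),\qquad
\mathbf{A}:=\begin{bmatrix}f_1&f_2\\
\partial_yf_1-\frac12\zeta f_1&\partial_yf_2-\frac12\zeta f_2\end{bmatrix}.
\]
Then $\partial_y^2f_j=\frac14\xi f_j$, and $\mathbf{A}$ is entire in $\zeta$
with determinant $1$. Consider the constant matrices
\begin{equation}
\mathbf{X}=\I,\qquad \mathbf{X}=\lowt{\pm i/2},\qquad
\mathbf{X}=\lowt{\pm i/2}\upt{\pm i},
\label{eq:X}
\end{equation}
attached respectively to the sectors $|\arg\xi|<\pi/3$, $0<\pm\arg\xi<\pi$ and
$\pi/3<\pm\arg\xi\le\pi$. By the connection formulae and expansions of the Airy
functions \cite[\S\S9.2(v), 9.7(ii)]{DLMF}, in closed subsectors of these
\begin{equation}
(f_1,f_2)\mathbf{X}\sim\xi^{-1/4}
\Bigl(e^{\xi^{3/2}/2}S(\xi^{1/2}),\,-e^{-\xi^{3/2}/2}S(-\xi^{1/2})\Bigr),
\qquad\xi\to\infty.
\label{eq:Airy}
\end{equation}
Here $S(p)=1+\bo(p^{-3})$ is a fixed formal series in $p^{-3}$, and the
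expansions may be differentiated.

The logarithmic $y$-derivatives of the two entries of \eqref{eq:Airy} are thus
one and the same formal series $\frac12p+\bo(p^{-2})$, taken at $p=\xi^{1/2}$
and at $p=-\xi^{1/2}$. Let $\chi(\zeta;y)$ be this series at
$p=-\zeta(1+\frac23y\zeta^{-2})^{1/2}$, expanded in powers of $\zeta^{-1}$.
Define polynomials $a_j$ by
\begin{equation}
\rho:=\frac1{\frac12\zeta-\chi}=\sum_{j\ge0}a_j(y)\zeta^{-j-1},\qquad a_0=1.
\end{equation}
The next statement is a variant of results in \cite{IKN02} and
\cite[Lemma~6.5]{KO96}.

\begin{proposition}
For $n\ge1$ and bounded $y$, as $\kappa\to0$,
\[
\det\bigl[a_{j+k}(y)+\kappa a_{j+k+2}(y)\bigr]_{j,k=0}^{n-1}
=\tau_n(y)\bigl(1+\tfrac16(1-2n)y\kappa\bigr)+\bo(\kappa^2).
\]
\label{prop:Hankel}
\end{proposition}
\begin{proof}
We have $\chi_y+\chi^2=\xi/4$. Since $\chi$ depends only on $\xi$, also
$\chi_\zeta=3\zeta\chi_y$. In terms of $\rho$ these equations read
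\[
\zeta\rho=1+\rho_y-\tfrac16y\rho^2,\qquad
3\zeta^2\rho=3\zeta+\rho_\zeta+\tfrac12\rho^2-\tfrac12y\zeta\rho^2.
\]
The first says that $a_l=a_{l-1}'+\psi\sum_{i+j=l-2}a_ia_j$ with $\psi=-y/6$.
By \cite[Theorem~2.1]{KMNOY01}, for any function $\psi$ the Hankel determinants
$d_n$ of such a sequence satisfy
$d_{n+1}d_{n-1}=d_nd_n''-(d_n')^2+\psi d_n^2$, with $d_0=d_1=1$. So the matrix
$\mathbf{M}:=[a_{j+k}]_{j,k=0}^{n-1}$ has determinant $\tau_n$.

The second equation says that
\[
3a_{l+2}=-la_{l-1}+\tfrac12\sum_{i=0}^{l-1}a_ia_{l-1-i}
-\tfrac12y\sum_{i=0}^la_ia_{l-i}.
\]
Put $l=j+k$ and split each sum at $i=j$. In the last sum, count the term
$a_ja_k$ in both halves and subtract it once. This gives
\[
[a_{j+k+2}]=\mathbf{L}\mathbf{M}+\mathbf{M}\mathbf{L}^{\mathsf T}
+\tfrac16y\,[a_ja_k],
\]
where $\mathbf{L}$ is lower triangular with diagonal entries $-y/6$. As $(a_j)$
is the first column of $\mathbf{M}$, the trace of $\mathbf{M}^{-1}[a_{j+k+2}]$
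is $(1-2n)y/6$. This identifies the coefficient of $\kappa$ where
$\tau_n\neq0$, and by continuity everywhere.
\end{proof}

Only the case $\kappa=0$ is essential. Without the linear term, the error in
Theorem~\ref{thm:uniform} would acquire a factor $\log(\epsilon^{-1})$, which
would not affect Theorem~\ref{thm:BM}.

\subsection{The outer model problem.}
Let $r(\beta)=\sum_{j=0}^{M-1}r_j\beta^{-j-1}+\bo(1)$ be meromorphic near
$\beta=0$, with real $r_j$. Put $r_j:=0$ for $j\ge M$, and let
$\bGam:=[r_{j+k}]_{j,k=0}^{M-1}$.

\begin{rhp}[Outer model problem]
Find a $2\times2$ matrix $\mathbf{B}(\beta)$ of Laurent polynomials with the
following properties.
\begin{itemize}
\item[]\textbf{Symmetry:}
$\mathbf{B}(1/\beta)=\sigma_2\mathbf{B}(\beta)\sigma_2$.
\item[]\textbf{Singularity:} $\mathbf{B}\upt{r}$ is analytic at $\beta=0$.
\item[]\textbf{Normalization:} $\mathbf{B}(1)=\I$.
\end{itemize}
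\label{rhp:B}
\end{rhp}

\begin{proposition}
For every such $r$ there is a solution with $\det\mathbf{B}=1$, whose entries
involve only the powers $\beta^{-M},\dots,\beta^M$ and have real coefficients of
modulus at most $1$. It satisfies
\[
B_{11}(-1)+iB_{21}(-1)=\det(\I-i\bGam)\big/\det(\I+i\bGam).
\]
\label{prop:B}
\end{proposition}
\begin{proof}
We seek real polynomials $P_1,P_2$, with $P:=P_1+iP_2=\sum_{k=0}^Mp_k\beta^k$,
and set
\[
\mathbf{B}(\beta):=\begin{bmatrix}P_1(\beta)&-P_2(1/\beta)\\
P_2(\beta)&P_1(1/\beta)\end{bmatrix}.
\]
The symmetry holds automatically. The singularity condition says that
$r(\beta)P(\beta)+iP(1/\beta)$ is analytic at $0$, that is,
\[
p_{j+1}-i\sum_{k=0}^Mr_{j+k}p_k=0,\qquad 0\le j<M.
\]
A solution $P$ is the determinant obtained by placing the row
$(1,\beta,\dots,\beta^M)$ above the matrix of this system. Subtract from each
column $\beta$ times the preceding one. With $\mathbf{U}$ the $M\times M$ matrix
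having ones on the superdiagonal and zeros elsewhere, we get
\[
P(\beta)=\det\bigl(\I-\beta\mathbf{U}+i(\beta\I-\mathbf{U})\bGam\bigr).
\]
At $\beta=1$ the matrix is $(\I-\mathbf{U})(\I+i\bGam)$, and at $\beta=-1$ it is
$(\I+\mathbf{U})(\I-i\bGam)$. Hence $P(1)=\det(\I+i\bGam)$ and
$P(-1)=\det(\I-i\bGam)$. Since $\bGam$ is real and symmetric, $P(1)\neq0$, and
we normalize by dividing $P$ by $P(1)$.

Now $\det\mathbf{B}$ is analytic at $0$ and invariant under
$\beta\mapsto1/\beta$, so it equals $1$. On the unit circle this says that
$|P_1|^2+|P_2|^2=1$, which bounds the coefficients.
\end{proof}

\subsection{The global model.}
Let $\mathcal{D}$ and $\mathcal{D}'$ be the preimages of $\mathcal{R}$ and
$\mathcal{R}'$ in $|\beta|\le1$. The set $\mathcal{D}$ is simply connected and
contains the diameter $[-i,i]$, which lies over $[0,2]$. On $\mathcal{D}$ we
specialize the variables of \S\ref{sec:Airy} by setting
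\begin{equation}
\xi:=\frac{\omega(v;x)}{16\delta^2},\qquad
y:=\frac32\cdot\frac{\omega(2;x)}{16\delta^2},\qquad
\zeta^2:=\frac{\omega(v;x)-\omega(2;x)}{16\delta^2}.
\end{equation}
Then $\frac12\xi^{3/2}=\varphi/\epsilon$. Since $\omega$ is univalent and $v-2$
has a double zero at $\beta=0$, we may choose $\zeta$ analytic in $\mathcal{D}$
with $\delta\zeta/\beta$ positive at $0$. This ratio is bounded and bounded away
from zero. We have $v^2-4=16\beta^2/(1-\beta^2)^2$ and
$4-v_*^2=\Delta x/(3\nu)+\bo(\Delta x^2)$, so \eqref{eq:omega} gives
\begin{equation}
\delta\zeta/\beta=1+\bo(|\beta|^2+\delta^2),\qquad y=z+\bo(\delta^2).
\label{eq:zeta}
\end{equation}

Fix $M:=3m+2$, and let
\begin{equation}
\rho_M:=\sum_{j=0}^{M-1}a_j(y)\zeta^{-j-1},\qquad
\eta:=(\zeta/\beta)^{1/2}e^{vT/4},\qquad r:=\eta^2\rho_M.
\label{eq:r}
\end{equation}
The function $\eta$ is analytic and has no zeros in $\mathcal{D}$. The function
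$r$ is real for real $\beta$, and its only pole is at $0$ and has order at most
$M$. From now on $\mathbf{B}$ and $\bGam$ refer to this $r$. Put
$\varsigma:=\operatorname{sgn}\Re\beta$, $\mathbf{J}_1:=\I$,
$\mathbf{J}_{-1}:=-i\sigma_2$, and
\[
\mathbf{N}:=\mathbf{B}\,e^{vT\sigma_3/4}(\varsigma\beta)^{-\sigma_3/2}
\mathbf{J}_\varsigma,\qquad
\mathbf{S}:=\lowt{\Pi\sin(\Psi/\epsilon)}.
\]
Note that $\mathbf{N}(1/\beta)=\sigma_2\mathbf{N}(\beta)\sigma_2$. Our model for
$\bPhi$ in the unit disk is
\begin{equation}
\dot\bPhi:=\begin{cases}
\mathbf{B}\,\eta^{\sigma_3}\upt{\rho_M}\mathbf{A}\,W^{\sigma_3/2}\mathbf{S}^{-1},
&\beta\in\mathcal{D},\\[2ex]
\mathbf{N}e^{\gamma\sigma_3/\epsilon}\mathbf{S}^{-1},&\beta\in\mathcal{D}',\\[.5ex]
\mathbf{N}e^{\gamma\sigma_3/\epsilon},&\text{otherwise}.
\end{cases}
\label{eq:model}
\end{equation}
We extend it outside the disk by
$\dot\bPhi(1/\beta)=\sigma_2\dot\bPhi(\beta)\sigma_2$, a symmetry that $\bPhi$
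also has.

\section{Accuracy of the Global Model}
\label{sec:error}
\begin{proposition}
Uniformly in the range \eqref{eq:range},
\[
e^{iu_N/2}=i\,\frac{\det(\I-i\bGam)}{\det(\I+i\bGam)}+\bo(\delta^2).
\]
\label{prop:det}
\end{proposition}
\begin{proof}
Let $\mathbf{E}:=\bPhi\dot\bPhi^{-1}$, which has determinant $1$. Let $\Sigma$
consist of $\partial\mathcal{D}\cup\partial\mathcal{D}'$ and its image under
$\beta\mapsto1/\beta$. This is a fixed compact contour that avoids $0$, $1$ and
$-1$.

\smallskip\noindent\emph{Analyticity.}
Since $\sin(\Psi(v_k)/\epsilon)=(-1)^k$, the product $\bPhi\mathbf{S}$ is
analytic on $\mathcal{D}\cup\mathcal{D}'$. The product $\dot\bPhi\mathbf{S}$ is
analytic on each of these two sets. On $\mathcal{D}$ this follows from
Riemann-Hilbert Problem~\ref{rhp:B}, because
\[
\mathbf{B}\,\eta^{\sigma_3}\upt{\rho_M}=\mathbf{B}\upt{r}\eta^{\sigma_3}.
\]
The third formula in \eqref{eq:model} has the required symmetry, so it holds on
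both sides of the unit circle. Where it applies,
\[
\mathbf{E}=\mathbf{H}\,e^{(\tilde v-\varsigma v)T\sigma_3/4}
e^{-g\sigma_3/\epsilon}\,\mathbf{J}_\varsigma^{-1}
(\varsigma\beta)^{\sigma_3/2}\mathbf{B}^{-1}.
\]
Both exponents are analytic and vanish at $\beta=\varsigma$. Hence $\mathbf{E}$
is analytic off $\Sigma$, including at infinity, it has bounded boundary values,
and
\begin{equation}
\mathbf{E}(1)=\I,\qquad
\mathbf{H}(-1)=\mathbf{E}(-1)\mathbf{B}(-1)\mathbf{J}_{-1}.
\label{eq:H}
\end{equation}

We claim that every jump matrix $\dot\bPhi_-\dot\bPhi_+^{-1}$ of $\mathbf{E}$ is
$\I+\bo(\delta^2)$. By symmetry it suffices to work in $|\beta|\le1$.
Proposition~\ref{prop:B} shows that $\mathbf{B}$ and $\mathbf{B}^{-1}$ are
bounded on $\Sigma$. Consequently, conjugation by $\mathbf{N}$ preserves
\emph{diagonal} terms of size $\bo(\epsilon)$. It also preserves exponentially
small terms, because $\mathbf{N}$ and $\mathbf{N}^{-1}$ are
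$\bo(\epsilon^{-C})$.

\smallskip\noindent\emph{Matching on $\partial\mathcal{D}$.}
Here $|\zeta|$ is comparable to $\delta^{-1}$. In $\mathcal{D}$ we have
$\zeta^2\le0$ only on $[-i,i]$, so $\Re\zeta$ has the sign $\varsigma$, and
$\xi^{1/2}=\varsigma\zeta(1+\frac23y\zeta^{-2})^{1/2}$ on $\partial\mathcal{D}$.
Take for $\mathbf{X}$ the first matrix in \eqref{eq:X} over the right side of
$\mathcal{R}$, the second over the top and bottom, and the third over the left
side.

By \eqref{eq:Airy}, one entry of $(f_1,f_2)\mathbf{X}$ has logarithmic
derivative asymptotic to $\chi$. It is the second entry if $\varsigma=1$ and the
first if $\varsigma=-1$. The corresponding column of $\mathbf{AX}$ is
proportional to $(-\rho_M+\bo(\delta^{M+1}),1)^{\mathsf T}$. The other entry has
logarithmic derivative $\frac12\zeta+\bo(\delta)$, so its column is proportional
to $(1,\bo(\delta))^{\mathsf T}$. Reading off the factors of proportionality
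from \eqref{eq:Airy}, we obtain
\[
\upt{\rho_M}\mathbf{AX}=
\begin{bmatrix}1+\bo(\delta^2)&\bo(\delta^{M+1})\\
\bo(\delta)&1+\bo(\delta^2)\end{bmatrix}
(\varsigma\zeta)^{-\sigma_3/2}\mathbf{J}_\varsigma\,e^{\varphi\sigma_3/\epsilon}.
\]
Since $0\le\Re v\le3$, \eqref{eq:range} gives
$c\delta^{-1}\le|\eta|^2\le C\delta^{-1-3m}$. Conjugation by $\eta^{\sigma_3}$
therefore turns the first matrix on the right into $\I+\bo(\delta^2)$. So the
boundary value from inside $\mathcal{D}$ is
\begin{equation}
\dot\bPhi=\bigl(\I+\bo(\delta^2)\bigr)\,\mathbf{N}\,e^{\varphi\sigma_3/\epsilon}
\mathbf{X}^{-1}W^{\sigma_3/2}\mathbf{S}^{-1}.
\label{eq:match}
\end{equation}
We will also use two identities, which follow from \eqref{eq:phi} and from
$\tan(\Psi/\epsilon)=\mp i(1-q^2)/(1+q^2)$:
\begin{equation}
e^{2\varphi/\epsilon}=qe^{2\lambda/\epsilon},\qquad
\lowt{\mp i/2}W^{\sigma_3/2}\mathbf{S}^{-1}
=\lowt{\mp iq^2/(1+q^2)}W^{\sigma_3/2}.
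\label{eq:tan}
\end{equation}

\smallskip\noindent\emph{The right side of $\mathcal{R}$.}
The factors $\mathbf{S}^{-1}$ cancel. By \eqref{eq:match} the jump is
$(\I+\bo(\delta^2))\mathbf{N}e^{\ell\sigma_3}\mathbf{N}^{-1}$, and
$\ell=\bo(\epsilon)$ by Proposition~\ref{prop:Pi}.

\smallskip\noindent\emph{The top and bottom of $\mathcal{R}$.}
By \eqref{eq:match} and \eqref{eq:tan} the jump is
\[
\bigl(\I+\bo(\delta^2)\bigr)\,\mathbf{N}
\lowt{\mp iqe^{-2\lambda/\epsilon}/(1+q^2)}e^{\ell\sigma_3}\mathbf{N}^{-1}.
\]
Here $q$ is exponentially small, $\Re\lambda\ge0$, and $\ell=\bo(\epsilon)$.

\smallskip\noindent\emph{The other three sides of $\mathcal{R}'$.}
The jump is the conjugate by $\mathbf{N}$ of a unipotent triangular matrix with
off-diagonal entry
$-\Pi e^{-L/\epsilon}\sin(\Psi/\epsilon)e^{-2\lambda/\epsilon}$. This entry is
exponentially small by Proposition~\ref{prop:Pi} and the choice of $h$.

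\smallskip\noindent\emph{The left side of $\mathcal{R}$.}
Here $|\beta|=1$ and $v$ is imaginary. Using \eqref{eq:logW} and \eqref{eq:tan}
to multiply out \eqref{eq:match}, we find
\[
\dot\bPhi=\bigl(\I+\bo(\delta^2)\bigr)\,\mathbf{N}e^{\lambda\sigma_3/\epsilon}\,
\mathbf{K}(\pm q)\,\Pi^{\sigma_3/2},\qquad
\mathbf{K}(q):=\frac{\I-iq\sigma_1}{\sqrt{1+q^2}}.
\]
The functions $\lambda$ and $\log\Pi$ are odd, $q(-v)=\overline{q(v)}$, and
$\sigma_2\mathbf{K}(-q)\sigma_2=\mathbf{K}(q)$. Hence the boundary value from
outside the disk has the same form with $\overline q$ in place of $q$.

Since $\Psi(0)=\pi N\epsilon$ and $\Re\Psi(v)=\Psi(0)+\bo(|v|^2)$,
\eqref{eq:q} gives
\[
|\Im q|\le C\epsilon^{-1}|v|^2e^{-c|v|/\epsilon}=\bo(\epsilon).
\]
So $q$ lies within $\bo(\epsilon)$ of $[-1,1]$, where $\mathbf{K}$ is smooth and
invertible, and
$\mathbf{K}(\pm q)\mathbf{K}(\pm\overline q)^{-1}=\I+\bo(\epsilon)$. The matrix
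$\mathbf{N}e^{\lambda\sigma_3/\epsilon}$ and its inverse are bounded, because
$v$ and $\lambda$ are imaginary. This proves the claim.

\smallskip\noindent\emph{Conclusion.}
The Cauchy operator is bounded on $L^2(\Sigma)$. The standard small-norm
estimate \cite{DZ93} therefore gives
$\mathbf{E}(\infty)^{-1}\mathbf{E}(\beta)=\I+\bo(\delta^2)$ at each fixed
$\beta\notin\Sigma$. As $\mathbf{E}(1)=\I$, it follows that
$\mathbf{E}(-1)=\I+\bo(\delta^2)$. The first column of
$\mathbf{B}(-1)\mathbf{J}_{-1}$ is $(-B_{21}(-1),B_{11}(-1))^{\mathsf T}$. Now
\eqref{eq:H} and Proposition~\ref{prop:B} give the result.
\end{proof}

\section{Proofs of Theorems}
\subsection{Proof of Theorem~\ref{thm:uniform} (Uniform asymptotics).}
We may assume $m\ge1$, and then \eqref{eq:range} holds. On the circle
$|\beta|=\delta$ we have $e^{vT/2}=e^T(1+2T\beta^2+\bo(\delta^2))$. Insert this
and \eqref{eq:zeta} into \eqref{eq:r}, and integrate $r\beta^j$ around the
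circle. We find $r_j=\bo(e^T\delta^j)$ for all $j$, and
\[
r_j=e^T\delta^j\bigl(a_j(z)+2T\delta^2a_{j+2}(z)+\bo(\delta^2)\bigr),\qquad
j\le M-3.
\]

Write $\det(\I+i\bGam)=\sum_{n=0}^Mi^nD_n$, where $D_n$ is the sum of the
principal minors of $\bGam$ of size $n$. Put $c_n:=\delta^{n(n-1)}e^{nT}$. The
minor with index set $I$ is $\bo(e^{nT}\delta^{2\sum_{j\in I}j})$. This is
$\bo(c_n)$ for $I=\{0,\dots,n-1\}$ and $\bo(\delta^2c_n)$ for every other $I$.
So $D_n=\bo(c_n)$ for all $n$. Since $2m\le M-3$,
Proposition~\ref{prop:Hankel} with $\kappa=2T\delta^2$ gives
\[
D_n=c_n\bigl(\tau_n(z)(1+\bo(T\delta^2))+\bo(\delta^2)\bigr),\qquad n\le m+1.
\]
The ratio $c_{m+k}/c_m=\delta^{k^2}e^{kT_m}$ is $\bo(1)$ for $|k|=1$ and
$\bo(\delta^2)$ for $|k|\ge2$. Thus only three terms matter, and
\begin{equation}
\frac{\det(\I+i\bGam)}{i^mc_m}=\Theta_m+\bo(\delta^2)
+\bo\bigl(|T|\delta^2(|\tau_m|+\delta\cosh T_m)\bigr).
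\label{eq:three}
\end{equation}

Next we show that
\begin{equation}
|\Theta_m|\ge c\,(|\tau_m|+\delta\cosh T_m)\ge c\,\delta.
\label{eq:lower}
\end{equation}
Away from the real zeros of $\tau_m$ this follows from $\Re\Theta_m=\tau_m$ and
$\delta\cosh T_m=\bo(1)$. Near those zeros, \eqref{eq:sign} shows that
$\tau_{m+1}$ and $\tau_{m-1}$ have opposite signs and are bounded away from
zero. Hence $|\Im\Theta_m|\ge c\,\delta\cosh T_m$ there, and \eqref{eq:lower}
follows.

By \eqref{eq:lower}, the relative error in \eqref{eq:three} is
$\bo(\delta+|T|\delta^2)=\bo(\delta)$. Proposition~\ref{prop:det} and
\eqref{eq:arg} now give \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:BM} (Main approximation theorem).}
We first check that $\pu_m$, $\pv_m$ and $H_m$ are the functions used in
\cite{BM12}. Consecutive Yablonskii-Vorob'ev polynomials satisfy
$\tau_{m+1}''\tau_m-2\tau_{m+1}'\tau_m'+\tau_{m+1}\tau_m''=0$
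\cite[Proposition~6.2]{KO96}. This identity and \eqref{eq:Toda} say that
\[
\pu_m''=-2(\log\tau_m)''\,\pu_m,\qquad \pu_m\pv_m=(\log\tau_m)''-\tfrac16z.
\]
Together with $\pv_m=\pu_{1-m}$ and $\pv_{m+1}=1/\pu_m$, they give
\[
\pu_{m+1}=-\tfrac16z\pu_m-\frac{(\pu_m')^2}{\pu_m}+\tfrac12\pu_m'',\qquad
\frac{\pu_m''}{\pu_m}=\frac{\pv_m''}{\pv_m}=-2\pu_m\pv_m-\tfrac13z.
\]
The first is the recursion that defines $\pu_m$ in \cite{BM12}. The second is
the Painlev\'e-II system, of which $H_m$ is the Hamiltonian. It implies
$H_m'=-\frac12\pu_m\pv_m$. So $H_m$ has at most simple poles, at the zeros of
$\tau_m$, and $B_m=\bo(\tau_m^{-2})$ for $|z|\le K$.

By \eqref{eq:reverse} it suffices to treat $\Omega_m^+(K)$. There
\[
Z_m^+=i(-1)^m\,\overline\Xi/\Xi,\qquad
\Xi:=\tau_m(1+\delta^2s^2B_m^2)+is\tau_{m+1}.
\]
We apply Theorem~\ref{thm:uniform} with index $m$ if $s\le1$, and with index
$m+1$ if $s\ge1$. It gives $e^{iu_N/2}=i(-1)^m\overline\Theta/\Theta+\bo(\delta)$,
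where
\begin{equation}
\Theta:=\begin{cases}
\Theta_m=\tau_m+is\tau_{m+1}-i\delta^2s^{-1}\tau_{m-1},&s\le1,\\
is\Theta_{m+1}=\tau_m+is\tau_{m+1}-\delta^2s^2\tau_{m+2},&s>1.
\end{cases}
\label{eq:two}
\end{equation}

If $s\le1$, then $|\Xi|\ge|\tau_m|\ge\sqrt s/K$ and $sB_m=\bo(1)$. Hence
\[
|\Theta-\Xi|/|\Xi|=\bo(\delta^2s^{-3/2}+\delta^2)=\bo(\delta^{1/2}).
\]
If $s>1$, then $|\tau_m|\ge1/K$ and
$\Xi-\Theta=\delta^2s^2(\tau_mB_m^2+\tau_{m+2})$. At a zero of $\tau_{m+1}$ we
have $B_m=-\tau_{m+1}'/\tau_m$, so the last factor vanishes there by
\eqref{eq:sign}. It is therefore $\bo(\tau_{m+1})$. Since
$|\Xi|\ge s|\tau_{m+1}|$, we get
$|\Theta-\Xi|/|\Xi|=\bo(\delta^2s)=\bo(\delta)$.

In both cases \eqref{eq:arg} gives
$e^{iu_N/2}=Z_m^++\bo(\delta^{1/2})=Z_m^++\bo(\epsilon^{1/6})$. \qed

\subsection{Proof of Corollary~\ref{cor:kinks} (Kinks and collisions).}
For (i), drop the last term in \eqref{eq:two} and apply \eqref{eq:arg}. By
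\eqref{eq:sign}, $|\tau_m+is\tau_{m+1}|$ is at least $c(s+|\tau_m|)$ if $s\le1$,
and at least $c(1+s|\tau_{m+1}|)$ if $s>1$.

For (ii), we have $\tau_m'=\alpha\tau_{m-1}$ and
$\tau_{m+1}=-\alpha^2\tau_{m-1}$ at $z_0$. Taylor expansion gives
\[
\Theta_m=2\delta|\alpha|\,\tau_{m-1}(z_0)\,(X-iY)\bigl(1+\bo(z-z_0)\bigr),
\]
and the claim follows from \eqref{eq:main} and \eqref{eq:arg}. \qed

\end{document}
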